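\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\st}{\mathrm{st}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
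\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Parabolic Mirror Symmetry via Smooth Spectral Curves]{Topological Mirror Symmetry of Parabolic Hitchin Systems via Smooth Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Su--Wang--Wen that the moduli of strongly parabolic $\SL_r$ and $\PGL_r$ Higgs bundles of any parabolic type have the same twisted stringy Hodge numbers. M\"obius inversion over flags reduces the theorem to weakly parabolic $\GL_r$ Higgs bundles, whose general spectral curve is smooth. It then remains to compare two $p$-adic integrals on the Picard variety of one smooth curve, and this is done with Lichtenbaum's duality theorem.
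\end{abstract}
\maketitle

\section{Introduction}

Mirror symmetry predicts that Calabi--Yau varieties come in pairs whose Hodge diamonds are reflections of each other. For hyperk\"ahler varieties the expected relation is an equality of Hodge numbers. Hausel and Thaddeus \cite{HT01,HT03} conjectured this equality for the moduli of $\SL_r$ and $\PGL_r$ Higgs bundles on a curve, with the Hodge numbers taken in the stringy sense and twisted by a gerbe. Groechenig, Wyss and Ziegler \cite{GWZ20m} proved the conjecture, and Su, Wang and Wen \cite{SWW} extended it to strongly parabolic Higgs bundles of arbitrary type.

The purpose of this paper is to give a simpler proof of the latter result. Let $P$ be a parabolic type and $\Delta_P$ the greatest common divisor of $r$ and the multiplicities of $P$. Let $\hat\sM=\sM^{\sL}_{\SL_r,P}$ be the moduli space of stable strongly parabolic $\SL_r$ Higgs bundles with determinant $\sL$ of degree $d$, and let $\check\sM=\sM^e_{\PGL_r,P}$ be the corresponding $\PGL_r$ moduli stack in degree $e$. They carry natural $\mu_r$-gerbes $\hat\alpha$ and $\check\alpha$.

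\begin{theorem}[see Theorem \ref{thm:main}]
If the parabolic weights are generic, then
\[
E_{\st}^{e\hat\alpha}(\hat\sM;u,v)=E_{\st}^{d\check\alpha}(\check\sM;u,v).
\]
\end{theorem}

Genericity is a standing hypothesis in \cite{SWW}. It forces $d$ to be prime to $\Delta_P$, so the congruence $e\equiv\lambda d \pmod{\Delta_P}$ required there always has a solution. The genus is arbitrary, and we do not assume that some strongly parabolic spectral curve is integral. The non-parabolic theorem is the case of trivial flags. We also recover the second theorem of \cite{SWW}.

\begin{theorem}[see Theorem \ref{thm:untwisted}]
If $\Delta_P=1$, for example if one of the flags is full, then the equality also holds without the gerbes.
\end{theorem}

The proof counts points over finite fields and has two steps.

The first step removes the singular spectral curves. A nilpotent $2\times2$ matrix over $\BF_q$ preserves $q+1$ lines if it is zero and exactly one line otherwise. In any rank, an alternating count of invariant flags detects in the same way whether a nilpotent matrix vanishes. So the strongly parabolic count is an alternating sum of counts of Hitchin fibers of \emph{weakly} parabolic Higgs bundles. The same sum computes the twisted sectors, with the correct fermionic shifts (Lemma \ref{lem:mobius}).

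The second step compares weakly parabolic $\GL_r$ Hitchin fibers, one $r$-torsion line bundle $\gamma$ at a time (Theorem \ref{thm:fiber}). Both counts are $p$-adic integrals over line bundles $W$ on smooth spectral curves $C$. On one side we integrate a character attached to $\gamma$. On the other we integrate over the solutions of $\sigma W\cong W\otimes\gamma$, where $\sigma$ generates the Galois group of a ramified cyclic extension. Solving this equation amounts to splitting a cyclic algebra on $C$, and Lichtenbaum's theorem \cite{Li69} says that the character is the only obstruction.

We now compare this with earlier work. Gothen and Oliveira \cite{GO19} treated full flags in ranks $2$ and $3$. The proofs for general type in \cite{SWW} and in Shen's paper \cite{Sh23} resolve the singular spectral curves, use a parabolic spectral correspondence, build a volume form from a symplectic form, and establish a duality between gerbes and torsors on dual Prym varieties. They then invoke the main results of \cite{GWZ20m}, namely the formula for gerbe-twisted orbifold integrals and the comparison of integrals on dual abelian varieties. None of these ingredients is used here. Nor do we use the motivic integration or the support theorems of the other non-parabolic proofs \cite{LW21,MS21}.

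Several ideas are borrowed. The method of computing counts by $p$-adic integration and applying local duality to smooth Hitchin fibers is due to Groechenig, Wyss and Ziegler \cite{GWZ20m,GWZ20g}, as is the construction of a volume form from the Picard scheme. Lichtenbaum's theorem is a form of the Tate duality that they use. The twisted points of Subsection \ref{subsec:integration} go back to Denef and Loeser \cite{DL02}. Chaudouard \cite{Ch25} deduced a non-parabolic, sheaf-theoretic analogue of Theorem \ref{thm:fiber} from the fundamental lemma. He suggested that $\GL_r$ integrals twisted by a character might give a more direct proof, and our second step is such a proof. Passing to Higgs fields with more poles is an idea of Maulik and Shen \cite{MS21}, and related parabolic reductions in cohomology appear in \cite[Section 8]{HMMS} and \cite{We26}. Our alternating sum is the classical one defining the Steinberg character.

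Section 2 sets up the moduli spaces and proves the duality statement on smooth spectral curves. Section 3 constructs the volume form and computes the fermionic shifts. Section 4 carries out the two steps.

\section{Parabolic Hitchin Systems}

\subsection{Strongly and weakly parabolic Higgs bundles}\label{subsec:moduli}

Let $X$ be a smooth connected projective complex curve of genus $g$, let $D\subset X$ be a finite set, and put $\Omega=\omega_X(D)$. A \emph{type} $P$ of rank $r$ assigns to each $x\in D$ a sequence of positive integers $m^j(x)$ with sum $r$. A parabolic bundle of type $P$ is a vector bundle $E$ with flags $E_x=E^0_x\supset E_x^1\supset\cdots\supset 0$ such that $\gr^j_x=E_x^{j-1}/E_x^j$ has dimension $m^j(x)$. Let $\fp$ be the sheaf of endomorphisms preserving the flags, and $\fn\subset\fp$ the subsheaf acting by zero on all $\gr_x^j$. Thus
\[
\fl:=\fp/\fn=\bigoplus\nolimits_{x,j}\End(\gr_x^j),\qquad \fp^\vee=\fn(D).
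\]
A Higgs field $\theta$ is \emph{weakly parabolic} if $\theta\in H^0(\fp\otimes\Omega)$ and \emph{strongly parabolic} if $\theta\in H^0(\fn\otimes\Omega)$. Its residue at $x\in D$ is denoted by $\theta_x$.

Weights $0\le\alpha_1(x)<\alpha_2(x)<\cdots<1$ define the slope $\frac1r\big(\deg E+\sum\alpha_j(x)m^j(x)\big)$. A pair $(E,\theta)$ is \emph{stable} if every proper nonzero $\theta$-invariant subbundle, with its induced flags, has smaller slope.

\begin{definition}[cf.\ \cite{BY99}]
The weights are \emph{generic} for the degree $d$ if no rank $0<r'<r$, degree $d'$ and multiplicities $0\le m'^j(x)\le m^j(x)$ with $\sum_jm'^j(x)=r'$ give the same slope as $(r,d,P)$. We let $\Delta_P$ be the greatest common divisor of $r$ and all $m^j(x)$.
\end{definition}

In \cite{SWW}, $\Delta_P$ is defined from the multiplicities of the dual partitions. These are the successive differences of the $m^j(x)$, arranged in decreasing order and followed by $0$, so the definitions agree. Dividing $(r,d,P)$ by a common factor does not change the slope. Hence genericity implies
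\begin{equation}\label{eq:coprime}
\gcd(d,\Delta_P)=1.
\end{equation}

We fix generic weights for $d$ and generic weights for $e$; they need not be the same. Everything said about the degree $d$ in Sections 2 and 3 applies also to $e$. Let $\sM^d_P\subset\sN^d_P$ be the moduli spaces of stable strongly, respectively weakly, parabolic Higgs bundles of degree $d$. We use the following standard facts \cite{Yo93,Yo95}. Both spaces are quasi-projective, the characteristic polynomial maps are proper, stable objects have only scalar endomorphisms, and $\sM^d_P$ is smooth. The deformation complexes are
\begin{equation}\label{eq:complex}
[\fp\xrightarrow{\ad\theta}\fn\otimes\Omega]\quad\text{for }\sM_P^d,\qquad
[\fp\xrightarrow{\ad\theta}\fp\otimes\Omega]\quad\text{for }\sN_P^d.
\end{equation}

Put $J=\Pic^0(X)$ and $\Gamma=J[r]$, acting by tensor product. Let $\sL$ and $\sL'$ be line bundles of degrees $d$ and $e$. Let $\hat\sM\subset\sM^d_P$ and $V\subset\sM^e_P$ be the fibers of $(\det E,\tr\theta)$ over $(\sL,0)$ and $(\sL',0)$, and put $\check\sM=[V/\Gamma]$. The gerbes $\hat\alpha$ and $\check\alpha$ classify lifts to $\SL_r$ of the universal $\PGL_r$-bundle, restricted to a base point $x_0\in X$.

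Adding to $D$ a point with the trivial flag changes neither $\sM_P^d$ nor $\Delta_P$, because a strongly parabolic field has no pole there. So from now on we assume that
\[
x_0\in D,\qquad |D|\ \text{is even},\qquad |D|\ge4.
\]
Then $\ell:=\deg\Omega$ is even and $\Omega$ is very ample. By Serre duality, $\BH^2$ of the second complex in \eqref{eq:complex} is dual to the space of sections of $\fn$ commuting with $\theta$. These are nilpotent scalars, hence zero. Therefore $\sN^d_P$ is smooth of pure dimension
\[
n=1+\chi(\fp\otimes\Omega)-\chi(\fp)=r^2\ell+1.
\]

Throughout, $Q$ denotes a \emph{refinement} of $P$, that is, a type obtained by replacing each $m^j(x)$ by a sequence of positive integers with that sum. We give $Q$ generic weights so close to those inherited from $P$ that a weakly parabolic Higgs bundle of type $Q$ is stable exactly when the underlying one of type $P$ is. The fibers of $\sN^d_Q\to\sN_P^d$ then consist of all refinements of the flags that have type $Q$ and are preserved by the residues.

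\subsection{The Hitchin map and its generic fibers}\label{subsec:hitchin}

View $A_r=\bigoplus_{i=1}^rH^0(\Omega^i)$ as the space of characteristic polynomials $a=y^r+a_1y^{r-1}+\dots+a_r$. Let $\sH_Q$ be the space of tuples $b=(a,(b_{x,j}))$, where for each $x\in D$
\[
a|_x=\prod\nolimits_jb_{x,j}
\]
is a factorization into monic polynomials whose degrees are the multiplicities of $Q$. It is finite and surjective over $A_r$. The restriction $H^0(\Omega^i)\to\Omega^i|_D$ is onto for $i\geq2$, and for $i=1$ its image is cut out by the residue theorem. So the $b_{x,j}$ are subject to a single linear relation, and $\sH_Q$ is an affine space. The characteristic polynomials of $\theta$, and of $\theta_x$ on $\gr^j_x$, define a proper $\Gamma$-invariant map
\[
h:\sN_Q^d\longrightarrow\sH_Q .
\]

Let $\pi:X_b\to X$ be the spectral curve $a=0$ in the total space of $\Omega$. Since $\pi_*\sO_{X_b}=\bigoplus_{i=0}^{r-1}\Omega^{-i}$, it is connected, and its arithmetic genus $g'$ satisfies
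\begin{equation}\label{eq:genus}
g'=1+r(g-1)+\tbinom r2\ell\equiv1\pmod r,\qquad \dim\sH_Q+g'=n.
\end{equation}
For a line bundle $W$ on $X_b$ we have
\begin{equation}\label{eq:det}
\det\pi_*W=\Nm W\otimes\Omega^{-\binom r2}.
\end{equation}
Let $\sH_Q^\diamond\subset\sH_Q$ be the open set where $X_b$ is smooth. It is nonempty, as one sees from $a=y^r+a_r$ with $a_r$ general. Let $\sH_Q'\supset\sH_Q^\diamond$ be the open set where $X_b$ is integral and is smooth at the points over $D$.

\begin{proposition}\label{prop:BNR}
The complement of $\sH_Q'$ has codimension at least $2$. Over $\sH_Q'$, the functor $\pi_*$ identifies $\sN^d_Q$ with the relative moduli space of torsion-free sheaves of rank one and degree $d+\binom r2\ell$ on the spectral curves.
\end{proposition}

\begin{proof}
The non-integral curves lie in the images of the product maps $A_{r_1}\times A_{r_2}\to A_r$, which have codimension $r_1r_2\ell\ge2$ by Riemann--Roch. For $r\geq 2$, being singular at a given point over $x\in D$ imposes three independent conditions, on $a_{r-1}(x)$ and the $1$-jet of $a_r$, and the point moves in a line. This proves the first claim.

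Without flags, the second claim is the classical correspondence \cite[Proposition 3.6]{BNR89}. Stability is automatic because there are no proper nonzero invariant subbundles. Since $X_b$ is smooth at the points over $x$, the fiber $E_x$ is a cyclic module over $\BC[\theta_x]$. So there is exactly one invariant flag with characteristic polynomials $b_{x,j}$, namely $E_x^j=(b_{x,1}\cdots b_{x,j})(\theta_x)E_x$. The same formula works in families.
\end{proof}

\subsection{Arithmetic duality on a smooth spectral curve}\label{subsec:duality}

For each $\gamma\in\Gamma$, of order $m$ say, fix an isomorphism $\gamma^m\cong\sO_X$ and trivializations of the fibers $\gamma_x$, $x\in D$, compatible with it. Write $\gamma=\sO_X(G)$ with $G$ disjoint from $D$. The induced isomorphism $\gamma^r\cong\sO_X$ is multiplication by a rational function $f$ with $\dv f=rG$. Fix also a square root of $\Omega$ and an $r$-th root of $\sL(-dx_0)$.

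Let $R\subset\BC$ be a smooth finitely generated $\BZ$-algebra, containing $1/r$ and the $r^2$-th roots of unity, over which all these data are defined. Only finitely many moduli spaces occur. We take $R$ so large that they spread out over $R$, together with their moduli interpretations and the geometric statements of Subsections \ref{subsec:moduli}, \ref{subsec:hitchin} and Section \ref{sec:volume}.

Fix a homomorphism from $R$ to a finite field $k=\BF_q$ of characteristic $p$. By smoothness it lifts to $\sO_K$, where $K/\BQ_p$ is the unramified extension with residue field $k$. We identify the groups $\mu_r$ of all these rings and choose a generator $\zeta$. Put
\[
K'=K(s),\qquad s^r=p,\qquad \operatorname{Gal}(K'/K)=\langle\sigma\rangle,\qquad\sigma s=\zeta s.
\]
The rings $k$, $\sO_K$, $\sO_{K'}$ have trivial Picard and Brauer groups. So points of the moduli spaces over these rings are isomorphism classes of Higgs bundles defined over them.

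For $c\in k^\times$ put $[c]=c^{(q-1)/r}\in\mu_r$. The norm $N_{K'/K}(s)$ is a uniformizer, and a unit is a norm exactly when its reduction is an $r$-th power. Hence there is a unique homomorphism $[\,\cdot\,]:K^\times\to\mu_r$ whose kernel is the group of norms and which is given on units by reduction. We use it to attach two functions to $\gamma$.

\smallskip
\emph{The character $\kappa_\gamma$.} For a divisor $Z=\sum n_yy$ on $X_k$ disjoint from $G$, put
\[
\kappa_\gamma(Z)=[f(Z)],\qquad f(Z)=\prod N_{k(y)/k}f(y)^{n_y}.
\]
By Weil reciprocity this is a character of $\Pic(X_k)$. The Tate--Lichtenbaum pairing over $k$ is perfect \cite{FR94}, which means that $\gamma\mapsto\kappa_\gamma$ identifies $\Gamma$ with the character group of $J(k)/rJ(k)$. Since $f(x_0)$ is an $r$-th power, our choices of roots give
\begin{equation}\label{eq:normalize}
\kappa_\gamma(\sL)=\kappa_\gamma\big(\Omega^{\binom r2}\big)=1.
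\end{equation}
The same formula defines a character $\kappa_\gamma$ of $\Pic(X_K)$. It is the pullback of the first under specialization, as one sees by choosing $Z$ with closure disjoint from $G$.

\smallskip
\emph{The invariant $w_\gamma$.} Let $z=(E,\theta)$ be a stable parabolic Higgs bundle over $k$ with an isomorphism $\phi:E\to E\otimes\gamma$ respecting $\theta$ and the flags. Then $\phi^r$ is a scalar, and we put
\[
w_\gamma(z)=[\phi^r].
\]
We use the same formula when $z$ is defined over $K'$ or $\sO_{K'}$ and $\phi$ is $\sigma$-semilinear. The scalar $\phi^r$ then commutes with $\phi$, so it lies in $K$. Rescaling $\phi$ multiplies $\phi^r$ by an $r$-th power in the first case and by a norm in the second, so $w_\gamma$ is well defined. Over $\sO_{K'}$, it takes the same value on the generic and special fibers.

\smallskip
The arithmetic input of the proof is the following classical result. Here $\Pic(C)$ is the group of line bundles defined on $C$ itself.

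\begin{theorem}[Lichtenbaum \cite{Li69}]\label{thm:Lichtenbaum}
Let $C$ be a smooth projective geometrically connected curve over a finite extension $K$ of $\BQ_p$. Evaluation at closed points followed by corestriction defines a pairing $\Br(C)\times\Pic(C)\to\Br(K)$. A Brauer class that pairs trivially with $\Pic(C)$ is zero.
\end{theorem}

Let $b\in\sH_Q^\diamond(K)$ and $C=X_b$. Let $I$ be the index of $C$, so that $\deg\Pic(C)=I\BZ$. Each $b_{x,j}$ cuts out a divisor of degree $\deg b_{x,j}$ on $C$, hence
\begin{equation}\label{eq:index}
I\mid\Delta_P .
\end{equation}
For $\xi\in\mu_r$ put
\[
S_\gamma(\xi)=\{W\in\Pic(C_{K'}):\ \sigma W\cong W\otimes\pi^*\gamma,\ \ w_\gamma(\pi_*W)=\xi\}.
\]
Tensoring the semilinear isomorphisms shows that $S_\gamma(\xi)\otimes S_1(\xi')\subset S_\gamma(\xi\xi')$.

\begin{proposition}\label{prop:duality}
\begin{itemize}
\item[(a)] The set $S_\gamma(\xi)$ is nonempty if and only if $\kappa_\gamma(\Nm W)=\xi^{\deg W}$ for all $W\in\Pic(C)$. In that case it is a coset of $\Pic(C)$.
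\item[(b)] If $\xi$ has order $I$, then $S_1(\xi)$ contains a line bundle of degree $0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The quotient of two elements of $S_\gamma(\xi)$ lies in $S_1(1)$. For an element of $S_1(1)$ we can rescale $\phi$ so that $\phi^r=1$. So $S_1(1)=\Pic(C)$ by Galois descent, which proves the last claim.

Choose $c\in K^\times$ with $[c]=\xi$. A semilinear isomorphism $\sO(Z)\to\sO(Z+\pi^*G)$ on $C_{K'}$ has the form $t\mapsto\sigma(t)/f'$, where $f'$ is a rational function with
\[
\pi^*G-\dv f'=\sigma Z-Z.
\]
Its $r$-th power is $f/N_{K'/K}(f')$. So if $S_\gamma(\xi)$ is nonempty, then $f/c$ is a norm from $K'(C)$. Conversely, suppose $f/c=N_{K'/K}(f')$. Then $\pi^*G-\dv f'$ has norm zero, so its coefficients add up to zero on each $\sigma$-orbit, and it has the form $\sigma Z-Z$. Thus $S_\gamma(\xi)$ is nonempty exactly when the cyclic algebra
\[
\beta=(K'(C)/K(C),\sigma,f/c)
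\]
splits. Locally on $C$ the function $f$ is a unit times an $r$-th power, so $\beta\in\Br(C)$. By the projection formula, its pairing with a divisor $Z$ on $C$ disjoint from $\pi^*G$ is the cyclic algebra $(K'/K,\sigma,f(\pi_*Z)/c^{\deg Z})$. This splits exactly when $\kappa_\gamma(\pi_*Z)=\xi^{\deg Z}$. Now apply Theorem \ref{thm:Lichtenbaum}.

(b) By (a) there is $W\in S_1(\xi)$. Its semilinear automorphism $\phi$, with $\phi^r=c$, induces a semilinear automorphism of the $K'$-line $\det R\Gamma(W)$ whose $r$-th power is $c^{\chi(W)}$. The $r$-th power of a semilinear automorphism of a line is a norm, so $I$ divides $\chi(W)=\deg W+1-g'$. By \eqref{eq:genus}, $I$ divides $\deg W$. Tensoring with an element of $\Pic(C)$ makes the degree zero.
\end{proof}

\section{Volume Forms and Fermionic Shifts on $\sN^d_Q$}\label{sec:volume}

We first bound the dimension of the Hitchin fibers. Bounds of this kind go back to Laumon \cite{La88}; we include a proof valid in every genus.

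\begin{lemma}\label{lem:dimension}
Every fiber of $h:\sN^d_Q\to\sH_Q$ has dimension at most $g'$.
\end{lemma}

\begin{proof}
The map $h$ is proper and equivariant for the $\BG_m$-action that scales $\theta$, and this action contracts $\sH_Q$ to $0$. By semicontinuity it suffices to treat $h^{-1}(0)$. Each point of $h^{-1}(0)$ has a limit as $t\to\infty$. By the theorem of Bia{\l}ynicki-Birula \cite{BB73}, it is therefore enough to bound the part of weight $\le0$ of the tangent space at a fixed point.

At a fixed point, $E=\bigoplus E_i$ as a parabolic bundle, with $\theta(E_i)\subset E_{i+1}\otimes\Omega$. This grades $\fp$, and the part in question is $\BH^1[\fp_{\ge0}\to\fp_{>0}\otimes\Omega]$. Put $\rho=\rk\fp_0=\sum(\rk E_i)^2$. Then $\rk\fp_{>0}=(r^2-\rho)/2$ and $-\deg\fp_0\le|D|(\rho-r)/2$. So the dimension is
\[
1+\ell\,\frac{r^2-\rho}2-\chi(\fp_0)\ \le\ 1+\ell\,\frac{r^2-\rho}2+\rho(g-1)+|D|\,\frac{\rho-r}2\ =\ g'.\qedhere
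\]
\end{proof}

Let $U\subset h^{-1}(\sH_Q')$ be the locus of line bundles in Proposition \ref{prop:BNR}. It is a torsor under the relative Jacobian, whose Lie algebra $\bigoplus_{i=0}^{r-1}H^1(\Omega^{-i})$ does not depend on $b$. A basis of this space therefore gives a translation-invariant relative volume form $\eta$ on the whole relative Picard scheme, in all degrees at once. Let $db$ be a volume form on the affine space $\sH_Q$.

\begin{proposition}\label{prop:volume}
The form $h^*db\wedge\eta$ on $U$ extends to a nowhere vanishing $\Gamma$-invariant $n$-form $\tau$ on $\sN_Q^d$. The complement of $h^{-1}(\sH^\diamond_Q)$ has dimension less than $n$.
\end{proposition}

\begin{proof}
The second claim follows from Lemma \ref{lem:dimension} and \eqref{eq:genus}. In the same way, Proposition \ref{prop:BNR} shows that the complement of $h^{-1}(\sH'_Q)$ has codimension at least $2$. On an integral curve with planar singularities, line bundles are dense among the torsion-free sheaves of rank one \cite{AIK77}. So $h^{-1}(\sH'_Q)\setminus U$ has fibers of dimension less than $g'$, and it lies over the complement of $\sH_Q^\diamond$. Hence $\sN_Q^d\setminus U$ has codimension at least $2$, and the form extends without zeros. It is invariant because $\Gamma$ acts on $U$ by translations.
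\end{proof}

If $\gamma$ fixes a point $z$ of a smooth variety and acts on the tangent space with eigenvalues $\zeta^{c_i}$, $0\le c_i<r$, the \emph{fermionic shift} is $F(\gamma,z)=\sum c_i/r$. We write $F_\sN$ for the shift on $\sN_Q^d$ and $F_\sM$ for the shift on $\sM_P^d$.

\begin{lemma}\label{lem:shift}
Let $z=(E,\theta)$ be a point over $\BC$ or $k$ fixed by $\gamma$, with isomorphism $\phi:E\to E\otimes\gamma$. On either moduli space, the eigenvalues $\xi$ and $\xi^{-1}$ of $\gamma$ at $z$ have the same multiplicity. The shift $F_\sN(\gamma,z)$ is an integer independent of the flags. For $z\in\sM^d_P$,
\[
F_\sM(\gamma,z)=F_\sN(\gamma,z)-\tfrac12(\dim\fl-\dim\fl^\phi)\in\BZ .
\]
\end{lemma}

\begin{proof}
The action of $\gamma$ is induced by conjugation by $\phi$ on \eqref{eq:complex}, which is trivial on $\BH^0$ and $\BH^2$. Denote eigenspaces by subscripts. By Riemann--Roch, an eigenvalue $\xi\ne1$ has multiplicity $\ell\rk\fp_\xi$ on $\sN^d_Q$ and $\ell\rk\fp_\xi-\dim\fl_\xi$ on $\sM^d_P$. The trace pairing shows that these numbers are invariant under $\xi\mapsto\xi^{-1}$. So each shift is half their sum over $\xi\neq1$. Finally, $\rk\fp_\xi$ does not depend on the flags, $\ell$ is even, and $\dim\fl-\dim\fl^\phi$ is even because it is the dimension of a conjugacy class.
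\end{proof}

\section{Topological Mirror Symmetry}

\subsection{From Stringy $E$-Polynomials to Point Counts for $\GL_r$}

At a point of $[V^\gamma/\Gamma]$, the isomorphism $\phi$ gives an element of $\PGL(E_{x_0})$. Its lifts to $\SL(E_{x_0})$ form a $\mu_r$-torsor $T_\gamma$ on $[V^\gamma/\Gamma]$, the transgression of $\check\alpha$. Let $T_\gamma^i$ be the rank one local system obtained from it by the character $\xi\mapsto\xi^i$. At a $k$-point $z$, let $\Fr_z\in\mu_r$ be the element by which the geometric Frobenius acts on $T_\gamma$.

\begin{definition}[\cite{HT03,GWZ20m}]
For $i\in\BZ$, the twisted stringy $E$-polynomial and point count are
\begin{align*}
E_\st^{i\check\alpha}(\check\sM;u,v)&=\sum_{\gamma\in\Gamma}\ \sum_{Z\in\pi_0[V^\gamma/\Gamma]}(uv)^{F(\gamma,Z)}E(Z,T_\gamma^i;u,v),\\
\#_\st^{i\check\alpha}\check\sM(k)&=\sum_{\gamma\in\Gamma}\ \sum_{z\in[V^\gamma/\Gamma](k)}\frac{q^{F(\gamma,z)}\Fr_z^i}{\#\Aut(z)}.
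\end{align*}
Here $E$ is the Hodge--Deligne polynomial of compactly supported cohomology.
\end{definition}

The variety $\hat\sM$ has no twisted sectors, so $E_\st^{e\hat\alpha}(\hat\sM)=E_\st(\hat\sM)=E(\hat\sM)$. The next lemma is a case of \cite[Theorem 2.19]{GWZ20m}. We derive it from Katz's theorem \cite[Theorem 6.1.2]{Ka08}: a rational linear relation among the point counts of $R$-varieties that holds for every $R\to\BF_q$ also holds among the $E$-polynomials of their complex fibers.

\begin{lemma}\label{lem:Katz}
If $\#\hat\sM(k)=\#_\st^{i\check\alpha}\check\sM(k)$ for every $R\to k$, then $E(\hat\sM)=E_\st^{i\check\alpha}(\check\sM)$.
\end{lemma}

\begin{proof}
Both stringy invariants extend linearly from the characters $\xi\mapsto\xi^i$ to all functions on $\mu_r$. For $a$ prime to $r$, replacing $\gamma$ by $\gamma^a$ preserves $V^\gamma$ and the shift, which is half the codimension, and it replaces $T^i_\gamma$ by $T^{ai}_\gamma$. So we may replace $\xi^i$ by the average of the $\xi^{ai}$. This average is rational and depends only on the order of $\xi$. It is therefore a rational combination of the permutation characters of $\mu_r/H$, for subgroups $H\subset\mu_r$. For such a character, the two invariants are the $E$-polynomial and the point count of the coarse space of $\coprod_{\gamma,Z}(T_\gamma|_Z/H)\times\mathbb A^{F(\gamma,Z)}$. Now apply Katz's theorem.
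\end{proof}

The case $a=-1$ shows that the sign conventions for $T_\gamma$ and $\Fr_z$ do not matter.

\begin{lemma}\label{lem:GL}
We have
\begin{align*}
q^g\,\#J(k)\cdot\#\hat\sM(k)&=\sum_{\gamma\in\Gamma}\ \sum_{z\in\sM^d_P(k)}\kappa_\gamma(\det z),\\
q^g\,\#J(k)\cdot\#_\st^{i\check\alpha}\check\sM(k)&=\sum_{\gamma\in\Gamma}\ \sum_{z\in\sM^e_P(k)^\gamma}q^{F_\sM(\gamma,z)}\,w_\gamma(z)^i .
\end{align*}
\end{lemma}

\begin{proof}
The connected group $B=J\times H^0(\omega_X)$ acts by tensoring $E$ and adding a scalar to $\theta$, and $\#B(k)=q^g\#J(k)$. By \eqref{eq:normalize}, the sum $\sum_\gamma\kappa_\gamma(\det z)$ equals $\#(J(k)/rJ(k))$ if $\det z\in\sL\otimes rJ(k)$, and vanishes otherwise. The action of $B(k)$ shows that each such determinant occurs, with each trace, exactly $\#\hat\sM(k)$ times. This gives the first formula.

Since $\sM_P^e=(V\times B)/\Gamma$, we have $[V^\gamma/\Gamma]=[(\sM^e_P)^\gamma/B]$, and the shifts on $V$ and $\sM_P^e$ agree. By Lang's theorem, the groupoid of $k$-points of this stack is the quotient of $\sM^e_P(k)^\gamma$ by $B(k)$. It remains to check that $\Fr_z=w_\gamma(z)$. The fiber of $T_\gamma$ at $z$ is $\{t:t^r\det\phi_{x_0}=1\}$, so $\Fr_z=[\det\phi_{x_0}]$. If $\phi^r=c$, then $(\det\phi_{x_0})^r=c^r$. So $\det\phi_{x_0}/c$ lies in $\mu_r$, which consists of $r$-th powers in $k$. Hence $\Fr_z=[c]=w_\gamma(z)$.
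\end{proof}

\subsection{$p$-adic Integration on Weakly Parabolic Hitchin Fibers}\label{subsec:integration}

\begin{theorem}\label{thm:fiber}
For every refinement $Q$ of $P$, every $\gamma\in\Gamma$ and every $b_0\in\sH_Q(k)$,
\[
\sum_{\substack{z\in\sN^d_Q(k)\\ h(z)=b_0}}\kappa_\gamma(\det z)
=\sum_{\substack{z\in\sN^e_Q(k)^\gamma\\ h(z)=b_0}}q^{F_\sN(\gamma,z)}\,w_\gamma(z)^d .
\]
\end{theorem}

\begin{proof}
We first write both sides as integrals against $|\tau|$, where $|p|=q^{-1}$. The points of $\sN_Q^d(\sO_K)$ with a given reduction form a polydisc $(p\sO_K)^n$, of volume $q^{-n}$. For the right side we use the set of twisted points
\[
Y=\{y\in\sN_Q^e(\sO_{K'}):\ \sigma y=\gamma y\}.
\]
They reduce to points $z\in\sN^e_Q(k)^\gamma$. As $r$ is invertible, there are formal coordinates $t_1,\dots,t_n$ over $\sO_K$ at $z$ with $t_i\circ\gamma=\zeta^{c_i}t_i$, where now $1\le c_i\le r$. The points of $Y$ reducing to $z$ are given by $t_i\in s\sO_{K'}$ and $\sigma t_i=\zeta^{c_i}t_i$. So they form the polydisc $\prod_i s^{c_i}\sO_K$. These charts make $Y$ a $K$-analytic manifold, on which the $\gamma$-invariant form $\tau$ is a volume form. Since $\tau$ is a unit times $dt_1\wedge\dots\wedge dt_n$, the polydisc has volume
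\[
q^{-\sum c_i/r}=q^{F_\sN(\gamma,z)-n},
\]
by the symmetry in Lemma \ref{lem:shift}. Both $\kappa_\gamma$ and $w_\gamma$ are compatible with reduction. So the two sides of the theorem, multiplied by $q^{-n}$, are the integrals of $\kappa_\gamma\circ\det$ on $\sN_Q^d(\sO_K)$ and of $w_\gamma^d$ on $Y$, each taken over the preimage of the residue disc of $b_0$ in $\sH_Q(\sO_K)$.

By Proposition \ref{prop:volume}, the points that do not lie over $\sH_Q^\diamond(K)$ have measure zero, and elsewhere $\tau=h^*db\wedge\eta$. By Fubini's theorem it suffices to compare the fibers over one point $b\in\sH_Q(\sO_K)\cap\sH_Q^\diamond(K)$. Put $C=X_b$, $\delta=d+\binom r2\ell$ and $\epsilon=e+\binom r2\ell$. Since $h$ is proper, Proposition \ref{prop:BNR} identifies the two fibers with the set $\Pic^\delta(C)$ of line bundles of degree $\delta$, and with
\[
Y_b=\Big\{W\in\bigcup\nolimits_\xi S_\gamma(\xi):\ \deg W=\epsilon\Big\}.
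\]
In view of \eqref{eq:det} and \eqref{eq:normalize}, we must show that
\begin{equation}\label{eq:fiberwise}
\int_{\Pic^\delta(C)}\kappa_\gamma(\Nm W)\,|\eta|=\int_{Y_b}w_\gamma^d\,|\eta| .
\end{equation}

Suppose first that $C$ has index $I=1$. If $\kappa_\gamma\circ\Nm$ is nontrivial on $\Pic^0(C)$, the left side vanishes, and $Y_b$ is empty by Proposition \ref{prop:duality}(a). Otherwise $\kappa_\gamma\circ\Nm=\xi^{\deg}$ for a unique $\xi\in\mu_r$. By the same proposition, $Y_b$ is then a coset of $\Pic^0(C)$ on which $w_\gamma=\xi$. The two domains are translates of each other, so they have the same volume. The integrands are the constants $\xi^\delta$ and $\xi^d$, which agree because $\ell$ is even.

Suppose now that $I>1$. By \eqref{eq:coprime} and \eqref{eq:index}, $I$ divides $r$ but not $d$. Since $\delta\equiv d\pmod r$, the left domain is empty. Let $\xi$ have order $I$. By Proposition \ref{prop:duality}(b) there is a line bundle of degree $0$ in $S_1(\xi)$. Translation by it preserves $Y_b$ and $|\eta|$, and multiplies $w_\gamma^d$ by $\xi^d\ne1$. So the right side vanishes too.
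\end{proof}

\subsection{Main Theorem}

We now return to strongly parabolic Higgs fields. Let $|Q|$ be the total number of multiplicities of $Q$ at all points of $D$. Let $\sN_Q(k)^\gamma_\nil$ be the set of $\gamma$-fixed $k$-points whose residues are all nilpotent. The next lemma holds in either degree, so we omit the degree.

\begin{lemma}\label{lem:mobius}
Put $N=\sum_{x,j}\binom{m^j(x)}2$. For every $\gamma\in\Gamma$ and every function $\psi$ on $\sN_P(k)^\gamma$, pulled back to the refinements,
\[
\sum_Q(-1)^{|Q|}\sum_{z\in\sN_Q(k)^\gamma_\nil}q^{F_\sN(\gamma,z)}\psi(z)
=q^N\sum_{z\in\sM_P(k)^\gamma}q^{F_\sM(\gamma,z)}\psi(z).
\]
\end{lemma}

\begin{proof}
For a finite module $M$, put $\mu(M)=\sum(-1)^t$, summed over all chains of submodules $0=M_0\subsetneq\dots\subsetneq M_t=M$. By P.~Hall's theorem this is the M\"obius number of the lattice of submodules. It vanishes unless $M$ is a sum of simple submodules, it is multiplicative for products of lattices, and it equals $(-1)^aq^{\binom a2}$ for the lattice of subspaces of $\BF_q^a$; see \cite[Sections 3.8--3.10]{St12}.

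Fix $z\in\sN_P(k)^\gamma_\nil$, with isomorphism $\phi$. Each $\gr^j_x$ is a module over the commutative algebra $k[\theta_x,\phi_x]$. The points over $z$ on the left side are exactly the choices of a chain of submodules in every $\gr^j_x$, and they all have the same $F_\sN$. So their total contribution is
\[
q^{F_\sN(\gamma,z)}\,\psi(z)\prod\nolimits_{x,j}\mu(\gr^j_x).
\]
The nilpotent operator $\theta_x$ kills every simple submodule. Hence the product vanishes unless $\theta_x$ is zero on all $\gr_x^j$, that is, unless $z\in\sM_P$.

Suppose $z\in\sM_P$. As $\phi_x^r$ is a nonzero scalar, each $M=\gr^j_x$ is a semisimple $k[\phi_x]$-module, say $M=\bigoplus M_i^{a_i}$ with distinct simple $M_i$. Then
\[
\mu(M)=\prod\nolimits_i(-1)^{a_i}q^{\binom{a_i}2\dim M_i}=(-1)^{\operatorname{length}M}\,q^{(\dim\End(M)^\phi-\dim M)/2}.
\]
The lengths at $x$ add up to the number of irreducible factors of the characteristic polynomial of $\phi_x$. This polynomial does not depend on $x\in D$. Indeed, its $i$-th coefficient comes from a global section of $\gamma^i$, which is constant if the order of $\gamma$ divides $i$ and zero otherwise. Since $|D|$ is even, the signs cancel. By Lemma \ref{lem:shift},
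\[
\prod\nolimits_{x,j}\mu(\gr^j_x)=q^{(\dim\fl^\phi-r|D|)/2}=q^{N+F_\sM(\gamma,z)-F_\sN(\gamma,z)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be any parabolic type, and let the weights be generic for $d=\deg\sL$ and for $e$. Then
\[
E_{\st}^{e\hat\alpha}(\hat\sM;u,v)=E_{\st}^{d\check\alpha}(\check\sM;u,v).
\]
\end{theorem}

\begin{proof}
Fix $R\to k$ and $\gamma\in\Gamma$. The residues of $z$ are nilpotent exactly when all the polynomials $b_{x,j}$ of $h(z)$ are powers of $y$. Summing Theorem \ref{thm:fiber} over these points of $\sH_Q(k)$ gives
\[
\sum_{z\in\sN_Q^d(k)_\nil}\kappa_\gamma(\det z)=\sum_{z\in\sN^e_Q(k)^\gamma_\nil}q^{F_\sN(\gamma,z)}\,w_\gamma(z)^d .
\]
Multiply by $(-1)^{|Q|}$ and sum over $Q$. Apply Lemma \ref{lem:mobius} on the left with the identity of $\Gamma$ and $\psi=\kappa_\gamma\circ\det$, and on the right with $\gamma$ and $\psi=w_\gamma^d$. After cancelling $q^N$ we obtain
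\[
\sum_{z\in\sM_P^d(k)}\kappa_\gamma(\det z)=\sum_{z\in\sM^e_P(k)^\gamma}q^{F_\sM(\gamma,z)}\,w_\gamma(z)^d .
\]
Summing over $\gamma$ and using Lemma \ref{lem:GL} gives $\#\hat\sM(k)=\#_\st^{d\check\alpha}\check\sM(k)$. The theorem follows from Lemma \ref{lem:Katz}.
\end{proof}

\begin{theorem}\label{thm:untwisted}
If moreover $\Delta_P=1$, then
\[
E_{\st}^{e\hat\alpha}(\hat\sM;u,v)=E_{\st}^{d\check\alpha}(\check\sM;u,v)=E_\st(\hat\sM;u,v)=E_\st(\check\sM;u,v).
\]
\end{theorem}

\begin{proof}
Let $z\in\sM_P^e(k)^\gamma$ and $\phi^r=c$. Taking determinants on $\gr^j_x$ shows that $c^{m^j(x)}$ is an $r$-th power in $k$. Hence $w_\gamma(z)^{\Delta_P}=1$, so $w_\gamma=1$. By Lemma \ref{lem:GL} the twisted and untwisted stringy counts of $\check\sM$ coincide. Both therefore equal $\#\hat\sM(k)$, and Lemma \ref{lem:Katz} applies with $i=0$ as well.
\end{proof}

\end{document}
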